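\documentclass{article}
\usepackage[letterpaper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem, numberwithin=section]{theorem}
\declaretheorem[name=Lemma, sibling=theorem]{lemma}
\declaretheorem[name=Claim, sibling=theorem]{claim}
\declaretheorem[name=Remark, numbered=no]{remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A $1.51$-Approximation Algorithm for\\ Fault-Tolerant Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric \emph{fault-tolerant facility location} (FTFL) problem, every client $j$ has its own requirement $r_j$ and must be connected to $r_j$ distinct open facilities. The cost of a solution is the cost of opening the facilities plus the total length of the connections.

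We give a randomized $1.51$-approximation algorithm for FTFL. The best earlier ratio known to us is $1.7245$~\cite[IPCO'10]{BSS10}, and the problem is hard to approximate below $1.463$. We also attain the optimal trade-off $(\gamma,1+2e^{-\gamma})$ between opening cost and connection cost for every $\gamma\ge1.678$. The analysis adapts an idea of Bhangale and Zhang~\cite{BZ26} from generalized min sum set cover: the slack left by saturated variables makes requirement one the worst case. It is combined with a lower-tail bound for a procedure that samples distinct facilities from overlapping bundles.
\end{abstract}

\section{Introduction}

Three location problems are relevant to this work. In each of them we are given a set $\F$ of facilities with opening costs $f_i\ge0$, a set of clients, and a metric $d$ on the facilities and clients.

\subparagraph*{Uncapacitated Facility Location Problem:} In the uncapacitated facility location problem (UFL), we open some facilities and connect each client to one of them, so as to minimize the opening cost plus the connection distances. Guha and Khuller~\cite{GK99} showed that no ratio below $1.463$ is possible unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.An algorithm is an \emph{$(a,b)$-approximation} if its cost is at most $aF+bC$ whenever some solution has opening cost $F$ and connection cost $C$. Under the same assumption, Jain, Mahdian, and Saberi~\cite{JMS02} ruled out $b<1+2e^{-a}$ for every $a\ge1$. Byrka and Aardal~\cite{BA10} matched this curve for $a\ge1.678$ by scaling up the LP solution before rounding it. Li~\cite{Li13} chose the scaling factor at random and obtained a $1.488$-approximation.

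\subparagraph*{Fault-Tolerant Facility Location Problem:} In the fault-tolerant facility location problem (FTFL), client $j$ comes with an integer $1\le r_j\le|\F|$ and pays the sum of its distances to $r_j$ distinct open facilities. A facility can be opened only once. Jain and Vazirani~\cite{JV03} gave a ratio logarithmic in $\max_j r_j$. The first constant ratio, $2.408$, is due to Guha, Meyerson, and Munagala~\cite{GMM03}. Swamy and Shmoys~\cite{SS08} lowered it to $2.076$, and reached $1.52$ in the \emph{uniform} case, where all $r_j$ are equal. Byrka, Srinivasan, and Swamy~\cite{BSS10} then obtained $1.7245$ for arbitrary requirements by dependent rounding along a laminar family. We know of no later improvement.

\subparagraph*{Fault-Tolerant Facility Placement Problem:} The placement problem is the variant of FTFL in which any number of copies of a facility may be opened, and copies count as distinct. Yan and Chrobak~\cite{YC15} gave a $1.575$-approximation for it, and Rybicki and Byrka~\cite{RB14} improved the ratio to $1.515$. Both algorithms may open a facility several times, so they do not apply to FTFL.

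\subsection{Our Results}

These results leave open whether general FTFL can be approximated as well as the uniform case or the placement problem. Our first theorem gives a ratio below both of the bounds quoted for them.

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
FTFL with arbitrary requirements has a randomized polynomial-time algorithm whose expected cost is at most $1.51$ times the optimum of the standard LP relaxation.
\end{restatable}

This removes more than four fifths of the gap between $1.7245$ and $1.463$. The theorem also covers the placement problem with polynomially bounded requirements, since we may make $\max_j r_j$ copies of each facility.

Our second theorem extends the result of Byrka and Aardal to arbitrary requirements.

\begin{restatable}{theorem}{bifactorthm}
\label{thm:bifactor}
For every $\gamma\ge1.678$, FTFL has a randomized polynomial-time algorithm that is a $(\gamma,1+2e^{-\gamma})$-approximation in expectation.
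\end{restatable}

This meets the lower bound of~\cite{JMS02}, which already holds when all $r_j=1$. So in this range fault tolerance has no effect on the best possible trade-off.

\subsection{Techniques}
\label{sec:techniques}

As in earlier work, we solve the LP and replace each opening variable $y_i$ by $z_i=\min\{1,\gamma y_i\}$ for some $\gamma\ge1$. Facilities with $z_i=1$ are \emph{saturated} and are always opened. As in~\cite{Li13}, we want $\gamma$ to be random. Two difficulties arise that are absent from UFL.

The first is that the requirement left after opening the saturated facilities depends on $\gamma$. Take a ball $B$ around a client with requirement $r$, and suppose the LP falls short in this ball by $u=r-y(B)$. If $A$ is the saturated set, the residual requirement is $k=r-|A\cap B|$. The knapsack cover inequality for $A$ says that $y(B\setminus A)\ge k-u$. An analysis that uses only this inequality must allow the worst $k$ for each $\gamma$ separately, which undermines the averaging over $\gamma$.

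Bhangale and Zhang~\cite{BZ26} met this difficulty in the kernel rounding of Bansal, Batra, Farhadi, and Tetali~\cite{BBFT21}, where time plays the role of $\gamma$. They observed that each drop in the residual requirement leaves a gap in the next knapsack cover inequality. The gaps accumulate and pay for the change from one tail bound to the next, so that requirement one is the worst case. We follow this plan, although we use none of their lemmas. In our setting the gap is explicit:
\begin{equation}
\label{eq:gap}
y(B\setminus A)=k-u+\sum_{i\in A\cap B}(1-y_i).
\end{equation}
We record it for all $\gamma$ at once by splitting the client into $r$ unit demands, served inside $B$ to extents $q_1,\dots,q_r$ that do not depend on $\gamma$. We then bound the contribution of $B$ to the connection cost by $\sum_hW(\gamma,q_h)$, for a single function $W$ that does not involve $r$ or $k$.

The second difficulty is in the rounding. Algorithms for the placement problem cut the vector $z$ into \emph{bundles} of mass one and draw a facility from each bundle independently~\cite{YC15}. Similar bundles are used for fault-tolerant $k$-median~\cite{HHLLS16}. Two bundles may share a facility, and independent draws may then collide. We form the bundles in the manner of~\cite{YC15}, using the priority rule of~\cite{BA10}, and exploit one feature of the construction: a new bundle uses up all of its facilities except at most one. This allows us to draw from the bundles in reverse order without collisions. We prove that, for \emph{every} set of facilities, the number opened in the set is at least as concentrated in the convex order as it would be with independent draws.

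A single step of this sampler is the rule for a shared unit in Deville's systematic sampling (see~\cite{Cha12}). Its analysis uses a one-coordinate form of the stochastic covering property of Pemantle and Peres~\cite{PP14}. Our geometric estimate, Lemma~\ref{lem:geometry}, refines the corresponding estimates of~\cite{BA10,Li13}.

\subsection{Organization}

Section~\ref{sec:ftfl} proves Theorem~\ref{thm:main}. The linear program is in Section~\ref{sec:lp}, the algorithm in Section~\ref{sec:rounding}, and the analysis in Section~\ref{sec:analysis}. Section~\ref{sec:bifactor} proves Theorem~\ref{thm:bifactor}. The tail bound used by both is proved in Section~\ref{sec:tail}.

\section{Fault-Tolerant Facility Location}
\label{sec:ftfl}

We write $a_+=\max\{a,0\}$. For a vector $v$ and a set $T$, we write $v(T)=\sum_{i\in T}v_i$. A vector defined on a subset of $\F$ is taken to be zero elsewhere.

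\subsection{Linear Program}
\label{sec:lp}

The variable $y_i$ indicates that facility $i$ is open, and $x_{ij}$ that it serves client $j$.
\begin{alignat*}{2}
\text{Minimize}\quad&\sum_i f_iy_i+\sum_{i,j}d(i,j)\,x_{ij}\quad\text{s.t.}\\
&\sum_i x_{ij}=r_j,&&\forall j,\\
&0\le x_{ij}\le y_i\le1,&&\forall i,j.
\end{alignat*}
Fix a feasible solution $(x,y)$ and delete the facilities with $y_i=0$. We may assume that each client uses its nearest facilities first, since this does not increase the cost. Define
\[
B_j(t)=\{i\in\F: d(i,j)\le t\},\qquad u_j(t)=\bigl(r_j-y(B_j(t))\bigr)_+ .
\]
Then $\sum_{i\notin B_j(t)}x_{ij}=u_j(t)$, so the LP connection cost of $j$ is
\begin{equation}
\label{eq:lpcost}
C_j:=\sum_i d(i,j)\,x_{ij}=\int_0^\infty u_j(t)\,dt.
\end{equation}
In the same way, connecting $j$ to its $r_j$ nearest facilities in an open set $S$ costs
\begin{equation}
\label{eq:intcost}
\operatorname{cost}_j(S)=\int_0^\infty\bigl(r_j-|S\cap B_j(t)|\bigr)_+\,dt.
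\end{equation}

\subsection{Rounding algorithm}
\label{sec:rounding}

Fix $\gamma\ge1$. Let $z_i=\min\{1,\gamma y_i\}$, $A=\{i:z_i=1\}$, and $U=\F\setminus A$. For a client $j$, put
\begin{align*}
k_j(t)&=r_j-|A\cap B_j(t)|, & \mu_j(t)&=z(U\cap B_j(t)),\\
R_j&=\min\{t\ge0: z(B_j(t))\ge r_j\}, & K_j&=k_j(R_j).
\end{align*}
The residual requirement $k_j(t)$ is non-increasing in $t$. By the definition of $R_j$,
\begin{equation}
\label{eq:radius}
\mu_j(t)<k_j(t)\ \text{ for }t<R_j,\qquad\text{and}\qquad \mu_j(R_j)\ge K_j.
\end{equation}

Algorithm~\ref{alg:round} maintains a vector $w$ of unused mass on $U$. The \emph{candidate} of client $j$ is its nearest unit of unused mass. To form it, we scan the facilities by increasing distance from $j$ and take all of $w_i$ from each, until the total reaches one. The last facility scanned may be taken only in part, and is called the \emph{border}. The candidate is a probability vector $p$, and we set
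\[
\key(p)=R_j+\sum_i p(i)\,d(i,j).
\]
A candidate chosen by the algorithm is a \emph{bundle}, and $j$ is its \emph{center}. Each client keeps a list $L_j$ of bundles, and is \emph{active} while $|L_j|<K_j$.

\begin{algorithm}[ht]
\caption{Rounding with scaling factor $\gamma$}
\label{alg:round}
\begin{algorithmic}
\Procedure{Round}{$y,\gamma$}
\State $w\gets z|_U$;\quad $M\gets0$;\quad $L_j\gets$ the empty list, for all $j$
\While{some client is active}
\State $M\gets M+1$
\State $p_M\gets$ a candidate of smallest key among the active clients;\quad $b_M\gets$ its border
\State $w\gets w-p_M$;\quad $w^M\gets w$
\State append $p_M$ to $L_j$ for every active $j$ with $p_M(B_j(R_j))>0$
\EndWhile
\State \Return $A\cup{}$\Call{Sample}{}
\EndProcedure
\Statex
\Procedure{Sample}{}
\State put each $i\in U$ into $O$ independently, with probability $w_i$
\For{$s=M,M-1,\dots,1$}
\State draw a facility $J$ from $p_s$ conditioned on $J\ne b_s$
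\State toss a coin that shows heads with probability $p_s(b_s)/(1-w^s_{b_s})$
\State \textbf{if} $b_s\notin O$ and the coin shows heads \textbf{then} add $b_s$ to $O$ \textbf{else} add $J$ to $O$
\EndFor
\State \Return $O$
\EndProcedure
\end{algorithmic}
\end{algorithm}

We open the returned set and connect each client $j$ to its $r_j$ nearest open facilities.

\subsection{Analysis}
\label{sec:analysis}

We begin with the properties of the bundles.

\begin{lemma}
\label{lem:bundles}
The candidate of an active client $j$ exists and is supported in $B_j(R_j)$. The while loop runs at most $|\F|$ times. When it ends, every client $j$ has $|L_j|=(K_j)_+$ and
\[
\sum_{p\in L_j}\key(p)\le\int_0^{R_j}\bigl(2k_j(t)-\mu_j(t)\bigr)\,dt.
\]
\end{lemma}

\begin{proof}
Suppose $j$ is active and $|L_j|=l-1$. The bundles in $L_j$ are the only ones so far that took mass from $B_j(R_j)$. Hence $w(B_j(t))\ge\mu_j(t)-(l-1)$ for all $t\le R_j$. At $t=R_j$ this is at least $K_j-l+1\ge1$, which proves the first statement. In particular, a new bundle is appended to the list of its center. Each iteration removes one unit of mass, so there are at most $|\F|$ iterations.

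The mean distance from $j$ to its candidate is $\int_0^{R_j}(1-w(B_j(t)))_+\,dt$. The algorithm picks a smallest key, so the $l$-th bundle in $L_j$ has key at most
\[
\int_0^{R_j}\Bigl(1+\min\bigl\{1,(l-\mu_j(t))_+\bigr\}\Bigr)\,dt.
\]
If $K_j\ge1$, summing over $l=1,\dots,K_j$ gives the integrand $K_j+(K_j-\mu_j(t))_+$. For $t<R_j$ we have $K_j\le k_j(t)$ and $\mu_j(t)<k_j(t)$, so this is at most $2k_j(t)-\mu_j(t)$. If $K_j\le0$, the sum is empty and the integral is nonnegative by~\eqref{eq:radius}.
\end{proof}

Call a sequence of probability vectors $p_1,\dots,p_M$ a \emph{peeling} of $z\in[0,1)^U$ if, for every $s$, the vector $w^s=z-p_1-\dots-p_s$ is nonnegative and vanishes on $\supp p_s$ except possibly at one element $b_s\in\supp p_s$. The bundles form a peeling of $z|_U$ by construction. The next theorem is all we need to know about \textsc{Sample}. It is proved in Section~\ref{sec:tail}.

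\begin{restatable}{theorem}{tailthm}
\label{thm:tail}
Given a peeling $p_1,\dots,p_M$ of $z\in[0,1)^U$, the procedure \textsc{Sample} returns a set $O$ with $|O|\ge M$ and $\Pr[i\in O]=z_i$ for all $i\in U$. Moreover, let $T\subseteq U$, and let each of $v_1,\dots,v_k$ be either zero or some $p_s$, with no index $s$ used twice. If $\lambda_1,\dots,\lambda_k\ge0$ satisfy $\sum_l(\lambda_l+v_l(T))\le z(T)$, then
\[
\E\bigl[(k-|O\cap T|)_+\bigr]\le\sum_{l=1}^k\bigl(1-v_l(T)\bigr)e^{-\lambda_l}.
\]
\end{restatable}

It follows that at least $|A|+M\ge|A|+K_j\ge r_j$ facilities are opened, so the solution is always feasible. Its expected opening cost is at most $\gamma\sum_if_iy_i$.

For the connection cost, fix a client $j$ and drop it from the notation. Thus we write $r$, $R$, $K$, $B(t)$, $u(t)$, $k(t)$, $\mu(t)$, and $x_i=x_{ij}$. We first split the client into unit demands. Define
\[
q(t)=\max\Bigl\{q\in[0,1]:\ \sum_{i\in B(t)}\min\{y_i,q\}\ge rq\Bigr\}.
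\]
The sum is concave in $q$ and vanishes at $0$, so the inequality holds exactly for $q\in[0,q(t)]$. Call $i\in B(t)$ \emph{large} if $y_i>q(t)$. Fewer than $r$ facilities are large: there are none if $q(t)=1$, and otherwise $r$ large facilities would allow us to increase $q(t)$.

The \emph{levels} $q_1(t),\dots,q_r(t)$ are the values $y_i$ of the large facilities, followed by $n(t)\ge1$ copies of $q(t)$. They do not depend on $\gamma$. The next lemma is the form in which we use the gap in~\eqref{eq:gap}.

\begin{lemma}
\label{lem:levels}
For every $t\ge0$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_{h=1}^r(1-q_h(t))=u(t)$.
\item[(b)] If $t<R$, then exactly $k(t)$ of the numbers $\gamma q_h(t)$ are less than $1$, and these add up to $\mu(t)$.
\item[(c)] If $t\ge R$, then $\gamma q(t)\ge1$, $k(t)\le n(t)$, and $x(U\cap B(t))\ge k(t)\,q(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
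We omit the argument $t$. If $q=1$, then $y(B)\ge r$ and both sides of (a) are zero. If $q<1$, then by maximality the inequality defining $q$ is an equality. So the facilities of $B$ that are not large have total $y$-value $nq$. Hence $\sum_hq_h=y(B)$, which gives (a).

Since $z(B)=\gamma\sum_{i\in B}\min\{y_i,1/\gamma\}$, we have $t\ge R$ if and only if $q\ge1/\gamma$.

If $q<1/\gamma$, every saturated facility in $B$ is large. The levels that are at least $1/\gamma$ are then exactly the values of these facilities. The other $k$ levels add up to $y(U\cap B)=\mu/\gamma$. This proves (b).

If $q\ge1/\gamma$, every large facility is saturated, so $k\le n$. If $y(B)\le r$, then $x=y$ on $B$, and
\[
x(U\cap B)\ge\sum_{i\in U\cap B}\min\{y_i,q\}\ge rq-|A\cap B|\,q=kq.
\]
If $y(B)>r$, then $q=1$ and $x(B)=r$, so $x(U\cap B)\ge r-|A\cap B|=kq$. This proves (c).
\end{proof}

Beyond radius $R$, the bundles in the client's list act as backups. Part of a bundle may consist of mass that the client already uses in the LP, and we must not count that part twice. For a bundle $p$, let $\hat p(i)=p(i)x_i/y_i\le p(i)$ be this part, and define
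\[
\chi_p(t)=\bigl(1-p(B(t))\bigr)\,e^{\hat p(B(t))},\qquad \alpha_p(t)=\hat p(\F\setminus B(t)).
\]
We will use two inequalities, valid for $\xi\in[0,1]$:
\begin{equation}
\label{eq:elementary}
(1-\xi)e^\xi\le1,\qquad (1-\xi)(e^\xi-1)\le\min\{\xi,\tfrac13\}.
\end{equation}
The first is standard, and it implies the bound $\xi$ in the second. For the bound $1/3$, note that the maximum of $(1-\xi)(e^\xi-1)$ is attained where $\xi e^\xi=1$. There $\xi>0.567$, and the value is $(1-\xi)^2/\xi<0.331$. The first inequality also shows that $\chi_p(t)\le1$.

\begin{lemma}
\label{lem:geometry}
For every $p\in L_j$ and every $H\in[R,\infty]$,
\[
\int_R^H\chi_p(t)\,dt\le\key(p)+\int_R^H\min\{\tfrac13,\alpha_p(t)\}\,dt.
\]
\end{lemma}

\begin{proof}
Let $j'$ be the center of $p$, and put $R'=R_{j'}$ and $D=d(j,j')$. Let $P(s)$ be the $p$-mass of the facilities at distance at least $s$ from $j'$. Then $\key(p)=R'+\int_0^\infty P(s)\,ds$. The support of $p$ lies within distance $R'$ of $j'$ and meets $B(R)$. Therefore $D\le R+R'$, and $\chi_p(t)=0$ for $t\ge D+R'$.

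If $D\le R$, the integral on the left is at most $R'$ and we are done. Otherwise let $\Delta=D-R\in(0,R']$. The intervals $[R,D]$ and $[D+\Delta,D+R']$ have total length $R'$, so together they contribute at most $R'$.

It remains to consider $t=D+s$ with $0<s<\Delta$. We compare it with the reflected radius $t'=D-s\in(R,t)$. The sets $B(t')$ and $\F\setminus B(t)$ are disjoint, and every facility in either of them is at distance at least $s$ from $j'$. Hence
\[
1-p(B(t))+p(B(t'))\le P(s).
\]
Let $\xi=\hat p(B(t))$. Then $1-p(B(t))\le1-\xi$ and $\xi\le p(B(t'))+\alpha_p(t')$. By~\eqref{eq:elementary},
\begin{align*}
\chi_p(t)&\le1-p(B(t))+(1-\xi)(e^\xi-1)\\
&\le1-p(B(t))+p(B(t'))+\min\{\tfrac13,\alpha_p(t')\}\ \le\ P(s)+\min\{\tfrac13,\alpha_p(t')\}.
\end{align*}
Integrate this over the $s\in(0,\Delta)$ with $D+s\le H$. The corresponding radii $t'$ lie in $[R,H]$, and the lemma follows.
\end{proof}

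We can now reduce an arbitrary requirement to unit demands. For $\gamma\ge1$ and $q\in[0,1]$, define
\begin{equation}
\label{eq:W}
W(\gamma,q)=
\begin{cases}
e^{-\gamma q}+e^{-\gamma}(2-\gamma q),&\text{if }\gamma q<1,\\[2pt]
e^{-\gamma q}-e^{-\gamma}+e^{-\gamma}\min\{\tfrac13,\gamma(1-q)\},&\text{if }\gamma q\ge1.
\end{cases}
\end{equation}
This function is nonnegative, and $W(\gamma,1)=0$.

\begin{lemma}
\label{lem:connection}
For every fixed $\gamma\ge1$,
\[
\E\bigl[\operatorname{cost}_j(A\cup O)\bigr]\le\int_0^\infty\sum_{h=1}^rW(\gamma,q_h(t))\,dt.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:intcost}, the expected cost is $\int_0^\infty g(t)\,dt$, where $g(t)=\E[(k(t)-|O\cap B(t)|)_+]$. We bound $g(t)$ by applying Theorem~\ref{thm:tail} to $T=U\cap B(t)$.

\medskip\noindent\emph{Radii $t<R$.} Take all $v_l=0$, and take as the $\lambda_l$ the $k(t)$ numbers in Lemma~\ref{lem:levels}(b). This gives
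\begin{equation}
\label{eq:near}
g(t)\le\sum_{h:\,\gamma q_h(t)<1}e^{-\gamma q_h(t)}.
\end{equation}

\noindent\emph{Radii $t\ge R$.} Suppose that $k(t)\ge1$, and write $k=k(t)$ and $q=q(t)$. Let $v_1,\dots,v_K$ be the bundles in $L_j$. Since $k\le K$, we may use the first $k$ of them. Set $\lambda_l=\gamma q-\hat v_l(T)$, which is nonnegative because $\gamma q\ge1$. By Lemma~\ref{lem:levels}(c), and since $z_i=\gamma y_i$ on $U$,
\[
\sum_{l\le k}\lambda_l\le\gamma x(T)-\sum_{l\le k}\hat v_l(T)
=\sum_{i\in T}\frac{x_i}{y_i}\Bigl(z_i-\sum_{l\le k}v_l(i)\Bigr)
\le z(T)-\sum_{l\le k}v_l(T).
\]
Theorem~\ref{thm:tail} now gives $g(t)\le e^{-\gamma q}\sum_{l\le k}\chi_{v_l}(t)$. We have $\chi_{v_l}(t)\le1$, and at least $k$ of the levels equal $q$. Therefore
\begin{equation}
\label{eq:far}
g(t)\le\sum_{h=1}^r\bigl(e^{-\gamma q_h(t)}-e^{-\gamma}\bigr)+e^{-\gamma}\sum_{l\le k(t)}\chi_{v_l}(t).
\end{equation}
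This also holds when $k(t)\le0$, because then $g(t)=0$.

\medskip\noindent\emph{The backup term.} For each $l$, the radii $t\ge R$ with $k(t)\ge l$ form an interval starting at $R$. Applying Lemma~\ref{lem:geometry} to each of these intervals gives
\begin{equation}
\label{eq:backup}
\int_R^\infty\sum_{l\le k(t)}\chi_{v_l}(t)\,dt
\le\sum_{p\in L_j}\key(p)+\int_R^\infty\sum_{l\le k(t)}\min\{\tfrac13,\alpha_{v_l}(t)\}\,dt.
\end{equation}
By Lemmas~\ref{lem:bundles} and~\ref{lem:levels}(b),
\begin{equation}
\label{eq:keys}
\sum_{p\in L_j}\key(p)\le\int_0^R\sum_{h:\,\gamma q_h(t)<1}\bigl(2-\gamma q_h(t)\bigr)\,dt.
\end{equation}
For the other term of~\eqref{eq:backup}, we claim that every $t\ge R$ satisfies
\begin{equation}
\label{eq:overlap}
\sum_{l\le k(t)}\min\{\tfrac13,\alpha_{v_l}(t)\}\le\sum_{h=1}^r\min\{\tfrac13,\gamma(1-q_h(t))\}.
\end{equation}
If $\gamma(1-q(t))\ge1/3$, the right side is at least $n(t)/3$, and the left side has at most $n(t)$ terms. Otherwise $\gamma(1-q_h(t))<1/3$ for all $h$, so the right side equals $\gamma u(t)$. In this case we use $\sum_l\hat v_l(i)\le\gamma x_i$, which shows that the left side is at most $\gamma x(\F\setminus B(t))=\gamma u(t)$.

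Integrate~\eqref{eq:near} and~\eqref{eq:far}, and substitute~\eqref{eq:backup}--\eqref{eq:overlap}. For $t\ge R$, the resulting integrand is $\sum_hW(\gamma,q_h(t))$. For $t<R$, it is the same sum restricted to the $h$ with $\gamma q_h(t)<1$. Since $W\ge0$, the lemma follows.
\end{proof}

It remains to choose $\gamma$. Let
\[
\gamma_1=1.37,\qquad\gamma_2=2.025,\qquad c=3.91.
\]
Let $\gamma$ have density $ce^{-\gamma}$ on $(\gamma_1,\gamma_2]$, and put the remaining probability $\theta=1-c(e^{-\gamma_1}-e^{-\gamma_2})=0.52253\ldots$ on the point $\gamma_1$.

\begin{lemma}
\label{lem:distribution}
This distribution satisfies $\E[\gamma]<1.5095$, and $\E[W(\gamma,q)]\le1.51\,(1-q)$ for all $q\in[0,1]$.
\end{lemma}

\begin{proof}
First,
\[
\E[\gamma]=\theta\gamma_1+c\bigl((1+\gamma_1)e^{-\gamma_1}-(1+\gamma_2)e^{-\gamma_2}\bigr)=1.5094\ldots.
\]
For $q\in[0,1]$ and $G\in[\gamma_1,\gamma_2]$, integration gives
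\begin{align*}
\Lambda(q)&:=\E[e^{-\gamma q}]=\theta e^{-\gamma_1q}+\frac{c}{1+q}\bigl(e^{-\gamma_1(1+q)}-e^{-\gamma_2(1+q)}\bigr),\\
I_0(G)&:=\E[e^{-\gamma}\mathbf 1_{\gamma\le G}]=\theta e^{-\gamma_1}+\frac c2\bigl(e^{-2\gamma_1}-e^{-2G}\bigr),\\
I_1(G)&:=\E[\gamma e^{-\gamma}\mathbf 1_{\gamma\le G}]=\theta\gamma_1e^{-\gamma_1}+\frac c4\bigl((2\gamma_1+1)e^{-2\gamma_1}-(2G+1)e^{-2G}\bigr).
\end{align*}
In particular, $I_0(\gamma_2)=0.22495\ldots$ and $I_1(\gamma_2)=0.33196\ldots$. We consider three ranges of $q$.

\begin{enumerate}
\item $1/\gamma_2\le q\le1/\gamma_1$. Replacing the minimum in~\eqref{eq:W} by $1/3$ gives
\[
\E[W(\gamma,q)]\le\Psi(q):=\Lambda(q)-\tfrac23I_0(\gamma_2)+\tfrac83I_0(1/q)-q\,I_1(1/q).
\]
Write $G=1/q$. Since $\Lambda$ is convex and $G^3e^{-2G}\le(3/2)^3e^{-3}<0.169$,
\[
\Psi''(q)=\Lambda''(q)-\frac c3(10G-13)\,G^3e^{-2G}\ge-\frac{3.91}{3}\cdot7.25\cdot0.169>-1.6.
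\]
So on an interval of length at most $0.06$, the function $\Psi$ exceeds its chord by at most $1.6\cdot0.06^2/8=0.00072$. We evaluate it at five points, with consecutive points at most $0.06$ apart. The values of $\Lambda$, $I_0$, and $I_1$ are rounded to five decimals.
\[
\begin{array}{l|ccccc}
q&1/\gamma_2&0.55&0.61&0.67&1/\gamma_1\\\hline
\Lambda(q)&0.47667&0.43838&0.40092&0.36670&0.33548\\
I_0(1/q)&0.22495&0.20751&0.18536&0.16022&0.13278\\
I_1(1/q)&0.33197&0.29856&0.26039&0.22111&0.18191\\\hline
\Psi(q)\text{ is at most}&0.7627&0.6776&0.5865&0.4959&0.4069\\
1.51(1-q)\text{ is at least}&0.7643&0.6795&0.5889&0.4983&0.4078
\end{array}
\]
The margin is at least $0.0009$ at each point, so the bound holds on the whole range.

\item $0\le q<1/\gamma_2$. Here $\E[W(\gamma,q)]=\Lambda(q)+2I_0(\gamma_2)-qI_1(\gamma_2)$. This expression is convex in $q$. It is less than $1.45$ at $q=0$, and it equals $\Psi(1/\gamma_2)$ at $q=1/\gamma_2$. The bound holds at both ends, and hence in between.

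\item $1/\gamma_1<q\le1$. Here $\E[W(\gamma,q)]\le\Lambda(q)-I_0(\gamma_2)+(1-q)I_1(\gamma_2)$. This expression is convex in $q$, is less than $0.21$ at $q=1/\gamma_1$, and vanishes at $q=1$. Again the bound holds at both ends.\qedhere
\end{enumerate}
\end{proof}

\mainthm*

\begin{proof}
Let $(x,y)$ be an optimal LP solution. Run Algorithm~\ref{alg:round} for every multiple of $10^{-4}$ in $[\gamma_1,\gamma_2]$, and return the cheapest solution. To bound its cost, draw $\gamma$ as in Lemma~\ref{lem:distribution}, round it up to such a multiple $\bar\gamma$, and consider the run with $\bar\gamma$. Its expected opening cost is at most $1.5096\sum_if_iy_i$.

The function $W(\gamma,q)$ is non-increasing in $\gamma\ge1$. This is clear in the first case of~\eqref{eq:W}, and $W$ jumps down at $\gamma=1/q$. In the second case it follows because $se^{-s}$ decreases on $[1,\infty)$: this makes the last term non-increasing, and it gives $qe^{-\gamma q}\ge e^{-\gamma}$, so that $e^{-\gamma q}-e^{-\gamma}$ is non-increasing too. Hence $W(\bar\gamma,q)\le W(\gamma,q)$.

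The levels do not depend on the scaling factor. By Lemmas~\ref{lem:connection}, \ref{lem:distribution}, and~\ref{lem:levels}(a), the expected connection cost of client $j$ is therefore at most
\[
\int_0^\infty\sum_h\E[W(\gamma,q_h(t))]\,dt
\le1.51\int_0^\infty\sum_h\bigl(1-q_h(t)\bigr)\,dt
=1.51\int_0^\infty u_j(t)\,dt.
\]
By~\eqref{eq:lpcost} this equals $1.51\,C_j$. Summing over the clients completes the proof.
\end{proof}

\section{An Optimal Bifactor Approximation}
\label{sec:bifactor}

For the second theorem a single scaling factor suffices.

\begin{lemma}
\label{lem:fixed}
If $\gamma\ge1.678$, then $W(\gamma,q)\le(1+2e^{-\gamma})(1-q)$ for all $q\in[0,1]$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{eq:threshold}
e^{-1}+e^{-\gamma}\le(1+2e^{-\gamma})(1-1/\gamma).
\end{equation}
This is equivalent to $1-1/\gamma+e^{-\gamma}(1-2/\gamma)\ge e^{-1}$. The left side exceeds $0.368$ at $\gamma=1.678$, and its derivative is at least $\gamma^{-2}-e^{-\gamma}>0$.

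The first expression in~\eqref{eq:W} is convex in $q$. It satisfies the claimed bound at $q=0$ with equality, and at $q=1/\gamma$ by~\eqref{eq:threshold}. This covers $q<1/\gamma$.

For $q\ge1/\gamma$, we have $W(\gamma,q)\le e^{-\gamma q}-e^{-\gamma}+\gamma(1-q)e^{-\gamma}$. This expression is convex in $q$, vanishes at $q=1$, and equals $e^{-1}+(\gamma-2)e^{-\gamma}$ at $q=1/\gamma$. If $\gamma\le3$, the last value is at most the left side of~\eqref{eq:threshold}. If $\gamma>3$, it is at most $e^{-1}+e^{-3}<2/3<1-1/\gamma$.
\end{proof}

\bifactorthm*

\begin{proof}
Solve the linear program with the objective $\gamma\sum_if_iy_i+(1+2e^{-\gamma})\sum_jC_j$, and run Algorithm~\ref{alg:round} with this $\gamma$. The expected opening cost is at most $\gamma\sum_if_iy_i$. By Lemmas~\ref{lem:connection}, \ref{lem:fixed}, and~\ref{lem:levels}(a), client $j$ pays at most $(1+2e^{-\gamma})C_j$ in expectation. So the expected cost is at most the optimum of this program. That optimum is at most $\gamma F+(1+2e^{-\gamma})C$ for any solution with opening cost $F$ and connection cost $C$.
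\end{proof}

\begin{remark}
We do not determine the best single ratio for FTFL, and Theorem~\ref{thm:main} does not reach Li's $1.488$ for UFL. His algorithm also runs the greedy algorithm of~\cite{JMS02}, for which we know no comparable guarantee under non-uniform requirements.
\end{remark}

\section{A Tail Bound for Sampling from Overlapping Bundles}
\label{sec:tail}

We now prove the theorem used in Section~\ref{sec:analysis}. Below, $X+i$ and $X-i$ stand for $X\cup\{i\}$ and $X\setminus\{i\}$.

\tailthm*

\begin{proof}
Put $w^0=z$. Let $O_M$ be the initial set, which has independent coordinates with marginals $w^M$. Let $O_{s-1}$ be the set after the step for $p_s$. In discussing this step we write $b=b_s$, and we call the other elements of $\supp p_s$ \emph{inner}. The step is well defined because $p_s(b)+w^s_b=w^{s-1}_b<1$.

Suppose that $O_s$ has marginals $w^s$. Then it contains no inner element, so the step always adds a new element. It adds $b$ with probability $p_s(b)$, and hence adds each inner $i$ with probability $p_s(i)$. So $O_{s-1}$ has marginals $w^{s-1}$. By induction, $O=O_0$ has marginals $z$ and at least $M$ elements.

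For the tail bound we need to know how the presence of one element affects the others. For two distributions $P,Q$ on subsets of $U$, write $P\to_aQ$ if there is a coupling of $X\sim P$ and $Y\sim Q$ in which, always, $a\in X$ and
\[
Y=X-a\qquad\text{or}\qquad Y=X-a+i\ \text{ for some }i\notin X.
\]
This relation is preserved when either side is replaced by a mixture of distributions that each satisfy it.

\begin{claim}
\label{clm:exchange}
For every $s$ and every $a$ with $w^s_a>0$, we have $(O_s\mid a\in O_s)\to_a(O_s\mid a\notin O_s)$.
\end{claim}

\begin{proof}
For $s=M$ this follows from independence. We assume it for $s$ and prove it for $s-1$. Let $P^1$ and $P^0$ be the laws of $O_s$ given $b\in O_s$ and given $b\notin O_s$. If $w^s_b=0$, the components involving $P^1$ below have weight zero and are ignored. For a law $P$, we write $P+J$ for the law of $X+J$ with $X\sim P$ independent of $J$, and similarly for a fixed element.

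\begin{enumerate}
\item $a\notin\supp p_s$. Take the coupling $(X,Y)$ given by the induction hypothesis, and apply the step to both sets with the same $J$ and the same coin. If $X$ and $Y$ agree on $b$, they receive the same element. Otherwise $b\notin X$ and $Y=X-a+b$. Then $Y$ becomes $X-a+b+J$, while $X$ becomes $X+J$ or $X+b$. In every case the relation is preserved.

\item $a=b$. Given $b\notin O_{s-1}$, the law of $O_{s-1}$ is $P^0+J$. Given $b\in O_{s-1}$, it is a mixture of $P^1+J$ and $P^0+b$. The induction hypothesis gives $P^1+J\to_bP^0+J$. Exchanging $b$ for $J$ gives $P^0+b\to_bP^0+J$.

\item $a$ is inner. Let $\bar P$ be the law of $O_s$ given that the step adds $J$. It is a mixture of $P^0$ and $P^1$. Given $a\in O_{s-1}$, the law of $O_{s-1}$ is $\bar P+a$. Given $a\notin O_{s-1}$, it is a mixture of $\bar P+J'$ and $P^0+b$, where $J'$ is $J$ conditioned on $J\ne a$.

A single exchange gives $\bar P+a\to_a\bar P+J'$, and also $P^0+a\to_aP^0+b$. It remains to show $P^1+a\to_aP^0+b$. Take the coupling $(X,Y)$ for $P^1\to_bP^0$. Then $Y+b$ is either $X$, or $X+i$ for some $i\notin X$ that is not inner. So the pair $(X+a,\,Y+b)$ has the required form.\qedhere
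\end{enumerate}
\end{proof}

Next we show that making a step independent of the past can only increase the expectation of a convex function.

\begin{claim}
\label{clm:convex}
Let $\varphi:\mathbb Z_{\ge0}\to\mathbb R$ be convex, and let $\beta_s$ be a Bernoulli variable with mean $p_s(T)$, independent of $O_s$. Then
\[
\E\bigl[\varphi(|O_{s-1}\cap T|)\bigr]\le\E\bigl[\varphi(|O_s\cap T|+\beta_s)\bigr].
\]
\end{claim}

\begin{proof}
Let $N=|O_s\cap T|$, and let $V$ indicate that the element added in the step lies in $T$. Then $\E[V]=p_s(T)$. Put $\delta(n)=\varphi(n+1)-\varphi(n)$, which is non-decreasing. Since $\varphi(N+V)=\varphi(N)+\delta(N)V$, the claim says that $\Cov(\delta(N),V)\le0$.

Let $Z$ indicate that $b\in O_s$, let $\eta$ be the probability of heads, and let $\pi=\Pr[J\in T]$. Then $\E[V\mid O_s]=\pi+\eta(1-Z)(\mathbf 1_{b\in T}-\pi)$, and so
\[
\Cov(\delta(N),V)=-\eta\,(\mathbf 1_{b\in T}-\pi)\,\Cov(\delta(N),Z).
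\]
This is zero if $w^s_b=0$. Otherwise take the coupling $(X,Y)$ of Claim~\ref{clm:exchange} with $a=b$. If $b\in T$, then $|X\cap T|\ge|Y\cap T|$, so $\Cov(\delta(N),Z)\ge0$. If $b\notin T$, then $|X\cap T|\le|Y\cap T|$, so $\Cov(\delta(N),Z)\le0$. In both cases the right side above is at most zero.
\end{proof}

The function $n\mapsto\E[\varphi(n+\beta_s)]$ is again convex, so we can apply Claim~\ref{clm:convex} for $s=1,\dots,M$ in turn. For $\varphi(n)=(k-n)_+$ this gives
\[
\E\bigl[\varphi(|O\cap T|)\bigr]\le\E\Bigl[\varphi\Bigl(|O_M\cap T|+\sum_{s=1}^M\beta_s\Bigr)\Bigr].
\]
The argument of $\varphi$ on the right is a sum of independent Bernoulli variables with total mean $z(T)$.

Replacing one of these variables by an independent Poisson variable with the same mean does not decrease the expectation. Indeed, a convex function on $\mathbb Z_{\ge0}$ lies on or above the line through its values at $0$ and $1$. We keep the variables $\beta_s$ of the bundles among $v_1,\dots,v_k$, and replace all the others. The replacements add up to a Poisson variable with mean $z(T)-\sum_lv_l(T)\ge\sum_l\lambda_l$. Since $\varphi$ is non-increasing, we may lower this mean to $\sum_l\lambda_l$.

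The sum now has the form $N_1+\dots+N_k$, where $N_l$ is a Bernoulli variable with mean $v_l(T)$ plus an independent Poisson variable with mean $\lambda_l$. Finally, $(k-\sum_lN_l)_+$ is at most the number of indices $l$ with $N_l=0$, and $\Pr[N_l=0]=(1-v_l(T))e^{-\lambda_l}$.
\end{proof}

\end{document}
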